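\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\title[Periods of cubic threefolds with an automorphism of order five]
{On the periods and moduli of cubic threefolds with an automorphism of order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex cubic threefold with an automorphism of order five. By a result of van Geemen and Yamauchi, its intermediate Jacobian $J(X)$ is isogenous to $E\times B^2$, with $E$ an elliptic curve and $B$ an abelian surface. We determine the principally polarized abelian variety $J(X)$ up to isomorphism and find the exact relation between $E$ and $B$. Every abelian surface with multiplication by $\Z[\frac{1+\sqrt5}{2}]$ occurs, a general one six times, and the moduli space is an open subset of a Hilbert modular surface of level three. The family contains exactly two special curves. One of them is a compact Shimura curve of discriminant ten.
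\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a smooth cubic threefold over $\C$ and let $\alpha$ be an automorphism of $X$ of order five. Van Geemen and Yamauchi \cite{GY} proved that $J(X)$ is isogenous to $E\times B^2$, where $E$ is an elliptic curve and $B$ is an abelian surface with real multiplication by $\Q(\sqrt5)$. They also gave curves whose Jacobians are isogenous to $E$ and $B$. The pairs $(E,B)$ have three moduli and the threefolds have only two. So two questions remain: what is $J(X)$ up to isomorphism, and which pairs occur? We answer both.

The threefolds $X$ correspond bijectively to the pairs $(E,P)$, where $P$ is a point of the elliptic factor with $2P\neq0$, and $J(X)\cong(E\times B^2)/E[5]$ (Theorem \ref{dec}). The period matrix of $J(X)$ can be taken to be circulant, with eigenvalues $\tau_0,\tau_1,\tau_2,\tau_2,\tau_1$, where $\tau_0$ is the period of $E$ and $(\tau_1,\tau_2)$ is that of $B$. Apart from two curves, which parametrize hyperelliptic Jacobians and products, the matrices that occur are exactly the solutions of
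$$
\theta_1r^6+3\theta_2r^5-5\theta_0r^3+3\theta_1r-\theta_2\,=\,0
$$
(Theorem \ref{relation}). Here $r=r(\tau_0)$ is the Rogers--Ramanujan continued fraction and the $\theta_j=\theta_j(\tau_1,\tau_2)$ are Hilbert modular forms of weight one. Theorem \ref{formula} gives the solution that belongs to $(E,P)$ in closed form.

It follows from this equation that every abelian surface with multiplication by $\cO=\Z[\frac{1+\sqrt5}2]$ occurs as $B$ (Theorem \ref{every}). The six roots of the equation are permuted by $\PSL_2(\cO/3\cO)\cong A_6$. As a consequence, the moduli space of the pairs $(X,\alpha)$ is an open subset of a Hilbert modular surface with an icosahedral structure of level three (Theorem \ref{moduli}).

Finally we find all positive dimensional special subvarieties of $\mathcal A_5$ that are generically contained in this family (Theorem \ref{special}). There are two. One is the curve of $A_5$-invariant cubics, which Hartlieb \cite{Ha} showed to be special. The other is the curve $j(E)=0$, along which $B$ has quaternionic multiplication. It lies in none of the special subvarieties obtained from group actions in \cite{Ha}.

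Besides \cite{GY}, the main ingredients are Casalaina-Martin's theorem on triple points of theta divisors \cite{C} and Hirzebruch's description of the Hilbert modular surface of level $\sqrt5$ \cite{Hi}. The idea of cutting out intermediate Jacobians by the gradient of an odd theta function is taken from Grushevsky and Salvati Manni \cite{GS}.

\section{A standard model for $X$ and the lattice of $J(X)$}

\subsection{Outline}
We first classify the threefolds by pointed elliptic curves. Then we determine the homology of $J(X)$ as a symplectic module over the group ring. This gives the decomposition in Theorem \ref{dec}.

\subsection{Conventions}
We write $e(t)=\exp(2\pi it)$, $\zeta=e(1/5)$ and $\phi=(1+\sqrt5)/2$. A prime denotes conjugation in $\Q(\sqrt5)$ and a dot denotes a derivative. Isomorphisms of abelian fivefolds are understood to preserve the principal polarizations.

Recall that $J(X)$ is indecomposable and is not a Jacobian \cite{CG}. Its theta divisor has a unique singular point, which is a triple point with projectivized tangent cone $X$ \cite{B}. This identification induces $\Aut(J(X))=\Aut(X)\times\{\pm1\}$ \cite[Proposition 1.6]{Z}. In particular, $(J(X),\alpha)$ determines $(X,\alpha)$.

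\subsection{A standard model}
For $u,v\in\C$ consider the threefold and the curve
\begin{align*}
X_{u,v}:&\quad x_0^3+x_0(ux_1x_4+vx_2x_3)+x_1^2x_3+x_2^2x_1+x_4^2x_2+x_3^2x_4=0,\\
E_{u,v}:&\quad y^2+uvxy+y=x^3+(u+v)x^2,\qquad P:=(0,0).
\end{align*}
The automorphisms $\alpha:x_j\mapsto\zeta^jx_j$ and $\iota:x_j\mapsto x_{-j}$ of $X_{u,v}$ generate a dihedral group $D_5$ of order ten. Put $G=\langle\alpha\rangle$.

\begin{lemma}\label{model}
The threefold $X_{u,v}$ is smooth if and only if $E_{u,v}$ is smooth. Every pair $(X,\alpha)$ is isomorphic to some $(X_{u,v},\alpha)$, and $(u,v)$ is unique up to multiplication by a cube root of unity. The map $X_{u,v}\mapsto(E_{u,v},P)$ is a bijection between the isomorphism classes of smooth cubic threefolds admitting an automorphism of order five and those of elliptic curves with a point $P$ such that $2P\ne0$.
\end{lemma}

\begin{proof}
By \cite{GL} and \cite[Lemma 1.1]{GY}, the equation of $X$ is a combination of the seven monomials above, and those other than $x_0x_1x_4$, $x_0x_2x_3$ have non-zero coefficients. These five monomials are multiplicatively independent, so we can scale their coefficients to $1$. The discriminant in \cite[Lemma 1.1]{GY} then becomes
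$$
a_2(a_1^2+4a_2)^2-a_1^3-36a_1a_2+27,\qquad a_1=uv,\quad a_2=u+v,
$$
which is minus the discriminant of $E_{u,v}$.

A projective transformation commuting with $\alpha$ is a diagonal map composed with a shift $x_j\mapsto x_{j+k}$. If it maps an invariant cubic form to an invariant one, then $k=0$. The diagonal maps preserving our normalization form the group $\mu_3\times G$, where $\mu_3$ scales $x_0$. This proves the second assertion. It also shows that $G$ is a Sylow subgroup of $\Aut(X)$, since a group of order $25$ is abelian. So an isomorphism between two of the threefolds can be chosen to normalize $G$. The map $x_j\mapsto x_{2j}$ induces a generator of $\Aut(G)$ and interchanges $u$ and $v$. Hence $X$ is classified by $(a_1,a_2)$ up to $(a_1,a_2)\mapsto(ca_1,c^2a_2)$ with $c^3=1$.

On the other hand, a pair $(E,P)$ with $2P\neq0$ has a model
$y^2+a_1xy+a_3y=x^3+a_2x^2$
with $P=(0,0)$ and $a_3\ne0$, unique up to $a_i\mapsto c^ia_i$. Taking $a_3=1$ gives the bijection.
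\end{proof}

If $E$ is given as $y^2=f(x)$, with $f$ a monic cubic without quadratic term, and $P=(\xi,\eta)$, then one can take
\begin{equation}\label{tate}
a_1=\dot f(\xi)/\eta,\qquad a_2=3\xi-\dot f(\xi)^2/(4f(\xi)),\qquad a_3=2\eta.
\end{equation}
Notice that $u=v$ if and only if $a_2^2=4a_1a_3$.

\subsection{Circulant period matrices}
Let $\Lambda\subset\Z[G]$ be the subring fixed by the involution $\bar\alpha=\alpha^{-1}$. There are fibre product decompositions
$$
\Z[G]=\Z\times_{\F_5}\Z[\zeta],\qquad \Lambda=\Z\times_{\F_5}\cO .
$$
We view $\Lambda$ as the ring of symmetric circulant $5\times5$ integer matrices. Put $\Gamma=\SL_2(\cO)$. The group $\SL_2(\Lambda)\subset\mathrm{Sp}_{10}(\Z)$ consists of the pairs in $\SL_2(\Z)\times\Gamma$ with the same image in $\SL_2(\F_5)$, and it acts on $\HH\times\HH^2$.

We identify $\tau=(\tau_0,z)\in\HH\times\HH^2$, where $z=(\tau_1,\tau_2)$, with the symmetric circulant matrix that has eigenvalue $\tau_j$ on the vectors $(\zeta^{\pm ij})_{i\in\Z/5\Z}$. Define
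$$
J(\tau)=\C^5/(\Z^5+\tau\Z^5),\quad E(\tau_0)=\C/(\Z+\tau_0\Z),\quad B(z)=\C^2/(\cO+z\cO).
$$
The principally polarized abelian variety $J(\tau)$ has automorphisms $\alpha$ and $\iota$, induced by the permutations $i\mapsto i+1$ and $i\mapsto-i$ of the coordinates. The permutation $i\mapsto2i$ induces a generator of $\Aut(G)$ and acts on $\tau$ by
$$
\sigma:\ (\tau_0,\tau_1,\tau_2)\longmapsto(\tau_0,\tau_2,\tau_1).
$$
Since $\cO$ has narrow class number one, $z\mapsto B(z)$ identifies $\HH^2/\Gamma$ with the set of isomorphism classes of abelian surfaces with an action of $\cO$. Each has an $\cO$-linear principal polarization, unique up to the automorphisms in $\cO^\times$.

\begin{prop}\label{circ}
Let $J$ be an indecomposable principally polarized abelian fivefold with an action of $D_5=\langle\alpha,\iota\rangle$. Assume that $E=\ker(\alpha-1)^0$ is an elliptic curve on which $\iota$ acts trivially. Then $(J,\alpha,\iota)\cong(J(\tau),\alpha,\iota)$ for some $\tau$.

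Two points of $\HH^3$ give isomorphic pairs $(J(\tau),\alpha)$ if and only if they are equivalent under $\SL_2(\Lambda)$.
\end{prop}

\begin{proof}
Let $H=H_1(J,\Z)$, let $H_E$ be the invariant sublattice, and let $H_A$ be its orthogonal complement. The group $D=H/(H_E\oplus H_A)$ is killed by $5$ and is isomorphic to $(\Z/d\Z)^2$, where $d$ is the degree of the polarization on $E$. As $J$ is indecomposable, $d=5$.

The quotient $L=H/H_E$ is a free $\Z[\zeta]$-module of rank two, and $H=(H/H_A)\times_DL$. Both $\alpha$ and $\iota$ act trivially on $H/H_A$, hence on $D$. Thus $D=L/(1-\zeta)L$, and the free $\cO$-module $L^\iota$ of rank two maps onto $D$. The map $L^\iota\otimes_\cO\Z[\zeta]\to L$ is an isomorphism: away from $5$ by Galois descent, and at $5$ by Nakayama's lemma.

Choose a basis of $H/H_A$. Its image in $D$ lifts to a basis of $L^\iota$, because $\mathrm{GL}_2(\cO)\to\mathrm{GL}_2(\F_5)$ is surjective (the image of $\phi$ generates $\F_5^\times$). The two bases glue to an $\iota$-invariant $\Z[G]$-basis $a,b$ of $H$. Applying $\iota$ gives
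$$
\langle a,\alpha^ia\rangle=\langle a,\alpha^{-i}a\rangle=\langle\alpha^ia,a\rangle,
$$
so $\Z[G]a$ is isotropic, and so is $\Z[G]b$. In the same way, the unimodular circulant matrix $(\langle\alpha^ia,\alpha^jb\rangle)$ is symmetric, so it is a unit of $\Lambda$. After multiplying $b$ by its inverse, the $\alpha^ia,\alpha^ib$ form a symplectic basis. The period matrix in this basis is circulant.

A $G$-linear symplectic automorphism of $H$ is a matrix $\gamma$ over $\Z[G]$ with ${}^t\bar\gamma w\gamma=w$, where $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its determinant $\delta$ satisfies $\delta\bar\delta=1$ and has augmentation $1$, so $\delta\in G$. Multiplying $\gamma$ by an element of $G$, we may assume $\delta=1$. Then also ${}^t\gamma w\gamma=w$, and so $\bar\gamma=\gamma$. This proves the last assertion.
\end{proof}

\subsection{The decomposition}
The proposition applies to $J(X_{u,v})$. Indeed, the $\alpha$-invariant part of $H^{2,1}$ is spanned by the residue class with numerator $x_0$ \cite[Section 1]{GY}, and $\iota$ fixes this class.

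\begin{theorem}\label{dec}
Let $X=X_{u,v}$ be smooth and write $J(X)=J(\tau_0,z)$. Define abelian subvarieties $E=\ker(\alpha-1)^0$ and $B=\mathrm{im}(1-\iota)$. Then $E\cong E(\tau_0)\cong E_{u,v}$ and $B\cong B(z)$. The map $(x,b_1,b_2)\mapsto x+b_1+\alpha b_2$ gives an exact sequence
$$
0\longrightarrow E[5]\longrightarrow E\times B^2\longrightarrow J(X)\longrightarrow0 .
$$
\end{theorem}

\begin{proof}
The augmentation ideal of $\Z[G]$ is $I=(\alpha-\alpha^{-1})\Z[G]\cong\Z[\zeta]$. The anti-invariant elements form the submodule $(\alpha-\alpha^{-1})\Lambda\cong\cO$. Moreover $\Z[\zeta]=\cO\oplus\zeta\cO$, and $\Z\sum\alpha^i\oplus I$ has index five in $\Z[G]$. This proves everything except $E\cong E_{u,v}$.

For that, by continuity of the $j$-invariant, we may assume that $(u,v)$ is general. We use the construction of \cite[Sections 2 and 3.2]{GY}. Projection from the line $x_0=x_1=x_4=0$ exhibits $J(X)$ as the Prym variety of an \'etale double cover of a smooth plane quintic. With $x_0=1$ and $t=x_1x_4$, the quintic is
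$$
x_1^5+x_4^5=h(t):=vt^2-(v^2-4t)(1+ut),
$$
and the cover is given by $\sqrt{v^2-4t}$. The quotient of the quintic by $G$ is the genus two curve $s^2=h^2-4t^5=(v^2-4t)k(t)$, where
$$
k(t)=\sum c_it^i=t^4-(2uv+4u^2)t^3+(u^2v^2-8u-2v)t^2+(2uv^2-4)t+v^2 .
$$
By \cite{Mu}, the Prym variety $\bar E$ of the quotient double cover is the Jacobian of $s^2=k(t)$, that is,
$$
Y^2=Z^3+c_2Z^2+(c_1c_3-4c_0)Z+c_1^2+c_0c_3^2-4c_0c_2 .
$$
The substitution $Z=4x+4u+2v$, $Y=4(2y+uvx+1)$ turns this into $E_{u,v}$. Pull-back along the quotient map is an isogeny $\bar E\to E$, and the polarization of $J(X)$ pulls back to five times the principal polarization of $\bar E$. It already has degree five on $E$, so the isogeny is an isomorphism.
\end{proof}

\subsection{Remark}
The exact sequence is built from $\alpha$ and $\iota$. So, with $J(X)$ viewed as the Albanese variety of the Fano surface, it holds over any subfield of $\C$ over which $X,\alpha,\iota$ are defined.

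It also implies that $\mathrm{CH}_0(X)$ is universally trivial. By \cite{V}, this is equivalent to the algebraicity of the class $\Theta^4/4!$. Twice this class is algebraic, as $J(X)$ is a Prym variety. So is $25$ times this class, because the integral Hodge conjecture for one-cycles holds on the product of Jacobians $E\times B^2$ \cite{BG}.

\section{The relation between $E$ and $B$}

\subsection{Outline}
The triple point of the theta divisor imposes one equation on $\tau$. We write it as a sextic equation on the modular curve $X(5)$ and study its roots. This shows that every $B$ occurs, and it leads to a formula for $\tau$ in terms of $(E,P)$.

\subsection{Modular forms of level five}
Let $\Gamma_\Z(5)\subset\SL_2(\Z)$ and $\Gamma(\sqrt5)\subset\Gamma$ be the kernels of the maps to $\SL_2(\F_5)$. With $q=e(t)$, the Rogers--Ramanujan continued fraction
$$
r(t)=q^{1/5}\prod_{n\ge1}(1-q^n)^{\left(\frac n5\right)}=q^{1/5}(1-q+\cdots)
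$$
identifies $Y(5)=\HH/\Gamma_\Z(5)$ with the complement in $\PP^1$ of twelve cusps. These are $0$, $\infty$ and the roots of $r^{10}+11r^5-1$ (see \cite{Du}). We let $\Gamma$ act on this $\PP^1$ through $\SL_2(\F_5)$, and we let $\sigma$ act trivially. Then
\begin{equation}\label{quot}
\HH^3/\SL_2(\Lambda)=(Y(5)\times\HH^2)/\Gamma .
\end{equation}
We also write $J(r,z)$ for $J(\tau_0,z)$ when $r=r(\tau_0)$. The group $\Gamma(\sqrt5)$ acts freely on $\HH^2$, since its traces lie in $2+5\cO$.

For $\nu\in\cO$ put $[\nu]=e((\nu\tau_1+\nu'\tau_2)/5)$, and for $j\in\Z/5\Z$ put
$$
\theta_j(z)=\theta_{-j}(z)=\sum_{\mu\in j+(1-\zeta)\Z[\zeta]}[\mu\bar\mu],\qquad \theta=(\theta_0,\theta_1,\theta_2).
$$
These series are invariant under $\sigma$. They are linearly independent, since their restriction $\kappa(t):=\theta(t,t)$ has leading terms $(1,5q^{2/5},10q^{3/5})$. From the definition and Poisson summation,
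$$
\theta_j(z+b)=\zeta^{2j^2b}\theta_j(z),\qquad
\theta_j(-1/z)=-\frac{\tau_1\tau_2}{\sqrt5}\sum_{k\bmod5}\zeta^{jk}\theta_k(z),
$$
where $b\in\cO$ is read modulo $\sqrt5$ in the exponent. These transformations generate $\Gamma$, and the matrices are those of the even Weil representation of $\SL_2(\F_5)$. Thus the $\theta_j$ are modular forms of weight one for $\Gamma(\sqrt5)$. The formulas also show that the quadratic form $\theta_0^2+4\theta_1\theta_2$ is invariant under $\SL_2(\F_5)$.

Hirzebruch \cite{Hi} proved that the symmetric modular forms for $\Gamma(\sqrt5)$ form a polynomial ring in three generators of weight one. Therefore $\theta$ induces an isomorphism
\begin{equation}\label{hirz}
\HH^2/\langle\Gamma(\sqrt5),\sigma\rangle\ \cong\ \PP^2\setminus\{\text{six cusps}\}.
\end{equation}
The six cusps form the orbit of $(1:0:0)$.

\subsection{The sextic equation}
Define
\begin{align*}
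p(r)&=(5r^3,\ -3r-r^6,\ 1-3r^5),\\
K(r)&=(1+14r^5-r^{10},\ 5r^2+10r^7,\ 10r^3-5r^8).
\end{align*}
Direct computation gives
\begin{equation}\label{ident}
p\times\dot p=3K,\qquad -\ddot p\cdot K=10(p_0^2+p_1p_2)=30r(r^{10}+11r^5-1).
\end{equation}
Let $\ell_r\subset\PP^2$ be the line with coefficients $p(r)$. It is the tangent line at $K(r)$ to the curve parametrized by $K$, which is Klein's icosahedral curve of degree ten. The dual sextic $p$, and its relation with elliptic quintics, are classical (see \cite[Remark 5]{Do}).

\begin{theorem}\label{relation}
Let $\tau=(\tau_0,z)\in\HH^3$ and $r=r(\tau_0)$. Then
\begin{equation}\label{sextic}
p(r)\cdot\theta(z)=0
\end{equation}
if and only if $J(\tau)$ is the intermediate Jacobian of a smooth cubic threefold, is the Jacobian of a smooth hyperelliptic curve, or is decomposable. The last case occurs if and only if $\theta(z)=K(r)$ in $\PP^2$.
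\end{theorem}

\begin{proof}
The only odd theta characteristic fixed by $\alpha$ has all entries equal to $\frac12$. Its theta function is
$$
\vartheta(\tau,y)=\sum_{n\in(\Z+\frac12)^5}e\Big(\tfrac12\,{}^tn\tau n+{}^tny+\tfrac12\sum n_i\Big).
$$
If its gradient vanishes at $y=0$, the theta divisor has a point of multiplicity at least three. By \cite[Section 2.2]{C}, an indecomposable principally polarized abelian fivefold with such a point is the intermediate Jacobian of a smooth cubic or a hyperelliptic Jacobian.

Conversely, in both of these cases there is an $\alpha$-invariant symmetric theta divisor with a triple point at the origin. For a cubic this follows from the uniqueness of the singular point. For a hyperelliptic curve it is given by the theta characteristic $2g^1_2$. So the gradient vanishes.

Suppose that $J(\tau)$ is decomposable. A direct summand of the module $\Z[G]^2$ has rank divisible by five, so no proper factor of $J(\tau)$ is $G$-stable. Hence $\alpha$ permutes five elliptic factors, and $\tau$ is equivalent to a point $(t,t,t)$. At such a point $\vartheta$ is a product of five odd functions, so it vanishes to order five.

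It remains to compute the gradient. Its five components are equal. The map $n\mapsto(m,\mu)=(2\sum n_i,\sum n_i\zeta^i)$ is a bijection onto the pairs with $m$ odd and $\mu\equiv3m$ modulo $1-\zeta$, and $e(\frac12{}^tn\tau n)=q^{m^2/40}[\mu\bar\mu]$ with $q=e(\tau_0)$. So each component is a non-zero constant times
\begin{equation}\label{S}
S(\tau)=\sum_{m>0\text{ odd}}(-1)^{\frac{m-1}2}m\,q^{m^2/40}\,\theta_{3m}(z)=:g(\tau_0)\cdot\theta(z).
\end{equation}
Using Jacobi's identity for $g_0$, we have
\begin{gather*}
g_0=5q^{25/40}\prod_{n\geq1}(1-q^{5n})^3,\\
g_1=-q^{9/40}(3+7q+O(q^2)),\qquad g_2=q^{1/40}(1+O(q^2)).
\end{gather*}
The group $\SL_2(\Lambda)$ fixes the characteristic. By the theta transformation formula, $S$ is therefore modular of weight $(\frac32,1,1)$, with roots of unity as multipliers. So $g$ is a vector-valued form of weight $\frac32$ for $\SL_2(\Z)$, without zeros in $\HH$, and it defines an equivariant map from $Y(5)$ to the dual plane.

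A general linear combination of the $g_j$ has order $\frac18$ at each of the twelve cusps. By the valence formula it has $\frac32\cdot\frac{60}{12}-\frac{12}8=6$ zeros on $Y(5)$. Thus $g$ is proportional to a triple of coprime polynomials in $r$ of degree at most six. The behaviour under $\tau_0\mapsto\tau_0+1$ forces this triple to be $(ar^3,br+cr^6,1+dr^5)$. The expansions give $(a,b,c,d)=(5,-3,-1,-3)$. So $g$ is a nowhere vanishing multiple of $p(r)$, and $S=0$ is equivalent to \eqref{sextic}.

By the heat equation, $\partial S/\partial\tau_0$ is a multiple of a third derivative of $\vartheta$ at $y=0$, so it vanishes at $(t,t,t)$. Now \eqref{ident} shows that $\kappa(t)=K(r(t))$ in $\PP^2$. The last assertion follows from this and \eqref{hirz}.
\end{proof}

Write $y_i=\sum_j\zeta^{ij}x_j$. If $J(\tau)=J(X)$, then the cubic term of $\vartheta$ in the coordinates $x_j$ is an equation of $X$. After scaling the coordinates it is that of $X_{u,v}$. Termwise differentiation shows that the coefficients of $x_0x_1x_4$ and $x_0x_2x_3$ are non-zero constant multiples of $\partial S/\partial\tau_1$ and $\partial S/\partial\tau_2$. Hence
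\begin{equation}\label{heat}
u=0\iff\partial S/\partial\tau_1=0,\qquad v=0\iff\partial S/\partial\tau_2=0 .
\end{equation}

\subsection{The hyperelliptic Jacobians}\label{hyp}
A hyperelliptic curve of genus five with an automorphism $\alpha$ of order five can be written as
$$
C_c:\ y^2=x(x^{10}+cx^5+1),\qquad \alpha(x,y)=(\zeta^{2k}x,\zeta^ky).
$$
Proposition \ref{circ} applies with $\iota(x,y)=(1/x,-y/x^6)$. The quotients by $\alpha$ and by $(x,y)\mapsto(1/x,y/x^6)$ are
$$
y^2=x(x^2+cx+1)\qquad\text{and}\qquad D_c:\ y^2=w^5-5w^3+5w+c,
$$
where $w=x+1/x$ (cf.\ \cite{TTV}). Both quotient maps are ramified and of prime degree. So the Jacobians of the quotients embed in $J(C_c)$, and they are $E$ and $B$. In particular, a given $E$ occurs for only finitely many $c$.

No automorphism of $C_c$ conjugates $\alpha$ to $\alpha^2$, as one sees on the $x$-line. So $J(\tau)$ is not a hyperelliptic Jacobian if $\tau_1=\tau_2$.

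\subsection{The roots of the sextic}
For fixed $z\in\HH^2$, equation \eqref{sextic} has six roots $r\in\PP^1$, counted with multiplicity. Let $\Delta\subset\HH^2$ be the diagonal.

\begin{lemma}\label{roots}
\begin{enumerate}
\item There is a multiple root if and only if $z\in\Gamma(\sqrt5)\Delta$. It is then unique, it is a double root, and it is not a cusp.
\item At most two roots are cusps.
\item At most two roots give hyperelliptic Jacobians, and none does if there is a multiple root.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{ident}, $r$ is a multiple root if and only if $\theta(z)=K(r)$. Since $K(0)=(1:0:0)$, equivariance shows that such an $r$ is not a cusp. Thus $r=r(t)$ with $z\in\Gamma(\sqrt5)(t,t)$, and the root is double by \eqref{ident}. If $\gamma\in\Gamma(\sqrt5)$ maps $(t,t)$ to $(\tilde t,\tilde t)$, then so does $\gamma'$. The action is free, so $\gamma=\gamma'\in\Gamma_\Z(5)$ and $r(t)=r(\tilde t)$.

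(2) The line $\ell_0$ is tangent to the invariant conic, and $\ell_r=\ell_0$ only for $r=0$. So the twelve cusps give twelve distinct tangents to this conic. At most two of them pass through $\theta(z)$.

(3) The second assertion follows from (1) and Section \ref{hyp}. The eigenforms of $\cO$ on $D_c$ are $dw/y$ and $w\,dw/y$. Say that a hyperelliptic root has type $i\in\{1,2\}$ if $dw/y$ belongs to the $i$-th embedding of $\cO$. The type determines the exponent $k$ in Section \ref{hyp} up to sign. We show that two roots $r,\tilde r$ of the same type are equal.

The corresponding Jacobians $J(D_c)$ and $J(D_{\tilde c})$ are both isomorphic to $B(z)$, compatibly with $\cO$ and the polarization. By Torelli's theorem there is an isomorphism $D_c\to D_{\tilde c}$ that preserves both eigenforms up to scalars. It fixes $w=0$ and $w=\infty$, so by the equation it is $w\mapsto\pm w$. It therefore lifts to an isomorphism $C_c\to C_{\tilde c}$ given by $x\mapsto\pm x$. As $\iota$ inverts $\alpha$, the pairs $(J(r,z),\alpha)$ and $(J(\tilde r,z),\alpha)$ are isomorphic. By \eqref{quot}, $\tilde r=\gamma r$ for some $\gamma\in\Gamma$ fixing $z$.

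This $\gamma$ is an $\cO$-linear automorphism of the polarized surface $J(D_c)$. By the same argument it lifts to an automorphism of $C_c$ commuting with $\alpha$ and $\iota$. So $\gamma$ is the second component of an element of $\SL_2(\Lambda)$ fixing $\tau$, and $\gamma r=r$.
\end{proof}

\begin{theorem}\label{every}
Every abelian surface with an action of $\cO$ is isomorphic, with this action, to the surface $B\subset J(X)$ of some smooth cubic threefold $X$ with an automorphism of order five.
\end{theorem}

\begin{proof}
By Theorem \ref{relation}, a simple root gives a smooth cubic unless it is a cusp or gives a hyperelliptic Jacobian. By Lemma \ref{roots}, for every $z$ at least two of the six roots remain.
\end{proof}

\subsection{The periods of a given threefold}
Let $\cE_2,\cE_4,\cE_6$ be the Eisenstein series with constant term $1$. The vector-valued form $\kappa$ has weight two, so
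$$
\partial\kappa:=q\,\frac{d\kappa}{dq}-\frac{\cE_2}6\,\kappa
$$
has weight four, for the same representation.

\begin{theorem}\label{formula}
Let $X$ correspond to $(E(t),P)$ under Lemma \ref{model}, and let $\xi=(2\pi i)^{-2}\wp(P)$, where $\wp$ is the Weierstrass function of $\Z+t\Z$. Then $J(X)\cong J(t,z)$, where $z$ is any solution of
$$
\theta(z)\,=\,\partial\kappa(t)+2\xi\,\kappa(t)\qquad\text{in }\PP^2 .
$$
\end{theorem}

\begin{proof}
By \eqref{ident}, $\kappa(t)$ and $\partial\kappa(t)$ span the line $\ell_{r(t)}$. This line contains none of the six cusps, by equivariance and because $p_0=5r^3$. For $\lambda\in\C$ we may thus define $J_{t,\lambda}=J(t,z)$ by $\theta(z)=\partial\kappa(t)+\lambda\kappa(t)$. The pairs $(J_{t,\lambda},G)$ are exactly the indecomposable solutions of \eqref{sextic}. By Proposition \ref{circ} and \eqref{hirz}, two of them are isomorphic if and only if their parameters are equivalent under $\SL_2(\Z)$, where $\lambda$ has weight two.

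\emph{Step 1: $\xi$ is an affine function of $\lambda$.}
The set of $(t,\lambda)$ for which $J_{t,\lambda}$ comes from a cubic is open. By Section \ref{hyp} it omits finitely many $\lambda$ for each $t$. On this set the pair $(E,P)$ varies holomorphically, since the cubic is read off from $\vartheta$. By Theorem \ref{dec}, $E\cong E(t)$. So if $t$ is not an elliptic point, we obtain a holomorphic function $\xi(t,\lambda)$ of weight two.

For such a $t$, Lemma \ref{model} shows that $\lambda\mapsto\xi$ is a bijection from a cofinite subset of $\C$ onto $(E\setminus E[2])/\pm1$. Hence it is a M\"obius transformation. It sends $\lambda=\infty$ to a point of $E[2]$ that depends continuously on $t$ and is invariant under $\SL_2(\Z)$. This point must be the origin. Thus
$$
\xi=a(t)\lambda+b(t),
$$
where $a$ and $b$ are holomorphic of weights zero and two. They extend over the elliptic points, because $\xi$ is locally bounded there. It remains to prove that $a=\frac12$ and $b=0$. The case where $t$ is an elliptic point then follows by continuity.

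\emph{Step 2: two limits of $\lambda$.}
Let $t\to i\infty$, so $r\to0$. We look for points $K(s)$ on $\ell_r$. We have
\begin{gather*}
p(r)\cdot K(ry)=5r^3\big((1-y)^2(1+2y)+O(r^5)\big),\\
p(0)\cdot K(s)=5s^3(2-s^5).
\end{gather*}
So there are solutions $s_1\sim-r/2$ and $s_2\to2^{1/5}$. They are not cusps and they differ from $r$. By Lemma \ref{roots}, $K(s_i)=\partial\kappa+\lambda_i\kappa$ for some $\lambda_i(t)\in\C$, and $J_{t,\lambda_i}$ comes from a cubic.

On the line $\ell_r$, the ratio $\theta_1/(5r^2\theta_0)$ is a M\"obius function of $\lambda$. As $q\to0$ it converges to $(\lambda+\frac7{30})/(\lambda-\frac16)$. At $K(s_1)$ the ratio tends to $\frac14$, and at $K(s_2)$ it tends to $\infty$. Therefore
$$
\lambda_1\to-\tfrac{11}{30},\qquad\lambda_2\to\tfrac16 .
$$

\emph{Step 3: the corresponding limits of $\xi$.}
At these points we can take $\tau_1=\tau_2$. So the cubic has an automorphism conjugating $\alpha$ to $\alpha^2$, and Lemma \ref{model} gives $u=v$. The curve $E(t)$ is $y^2=f(x)=x^3-\frac{\cE_4}{48}x+\frac{\cE_6}{864}$, with $x(P)=\xi$. By \eqref{tate}, $\xi(t,\lambda_i)$ is a root of
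$$
(12xf-\dot f^2)^2-128f^2\dot f=-375x^8+\cdots .
$$
At $q=0$ we have $f=w^2(w+\frac14)$ with $w=x-\frac1{12}$, and this polynomial is $-w^5(5w+1)^2(15w+4)$. So the functions $a\lambda_i+b$ are bounded as $t\to i\infty$, with limit points in
$$
\{\tfrac5{60},\,-\tfrac7{60},\,-\tfrac{11}{60}\}.
$$
Since $\lambda_1$ and $\lambda_2$ have different limits, $a$ and $b$ are bounded. Thus $a$ is constant and $b=0$. Both $a/6$ and $-11a/30$ lie in the displayed set, which forces $a=\frac12$.
\end{proof}

\section{Moduli}

\subsection{Outline}
We show that the six roots of \eqref{sextic} are single-valued on $\HH^2$, and we determine how $\Gamma$ permutes them. This identifies the moduli space. We then exhibit a Shimura curve in it, and use the Fourier expansion of $S$ to classify the special curves.

\subsection{A Hilbert modular surface of level three}
By Lemma \ref{model}, the coarse moduli space of the pairs $(X,\alpha)$ is
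$$
\mathcal M=\{(u,v)\in\C^2:\ E_{u,v}\text{ is smooth}\}/\mu_3 .
$$
Notice that $\cO/3\cO=\F_9$.

\begin{theorem}\label{moduli}
Exactly two subgroups of $\PSL_2(\F_9)$ are isomorphic to $A_5$ and contain $\PSL_2(\F_3)$, and they are Galois conjugate. Let $\Gamma_{\rm ico}\subset\Gamma$ be the inverse image of one of them. Then the map $(X,\alpha)\mapsto B$ factors as
$$
\mathcal M\,\hookrightarrow\,\HH^2/\Gamma_{\rm ico}\,\xrightarrow{\ 6:1\ }\,\HH^2/\Gamma ,
$$
where the first map is an isomorphism onto a Zariski open subset. In particular, a general $B$ comes from exactly six pairs $(X,\alpha)$.
\end{theorem}

\begin{proof}
By Lemma \ref{roots}, the roots are simple away from $\Gamma(\sqrt5)\Delta$. Its proof shows that distinct translates of $\Delta$ are disjoint. Near a point of $\Delta$ exactly two roots come together. The square of their difference is a $\sigma$-invariant holomorphic function that vanishes only on $\Delta$. It thus vanishes to even order, and both roots are holomorphic near this point. As $\HH^2$ is simply connected, the roots are given by six distinct holomorphic maps
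$$
\rho_1,\dots,\rho_6:\ \HH^2\longrightarrow\PP^1 .
$$
The group $\langle\Gamma,\sigma\rangle$ permutes their graphs.

By \eqref{hirz}, the image of this group in $S_6$ contains the monodromy group of the cover $\{(r,Q):Q\in\ell_r\}\to\PP^2$. The monodromy group is transitive, since the total space is irreducible. It is generated by transpositions, by Lemma \ref{roots}(1) and because $\PP^2$ is simply connected. So it is $S_6$. The group $\Gamma$ is perfect, since it is generated by elementary matrices and $\phi^2-1$ is a unit. Hence the image of $\Gamma$ is $A_6$.

By Serre's theorem \cite{Se}, every subgroup of finite index in $\Gamma$ is a congruence subgroup. So the simple quotient $A_6$ factors through $\PSL_2(\cO/\mathfrak p)$ for some prime $\mathfrak p$. All these groups are simple, and comparing orders gives $\mathfrak p=3\cO$.

Number the roots so that $\rho_1(t,t)=\rho_2(t,t)=r(t)$. The pair $\{\rho_1,\rho_2\}$ is stable under $\SL_2(\Z)$. This group acts through $\PSL_2(\F_3)\cong A_4$, which has no subgroup of index two. So $\PSL_2(\F_3)$ is the subgroup of $A_6$ that fixes both $\rho_1$ and $\rho_2$. A transitive $A_5\subset A_6$ contains no $3$-cycle. Hence the only subgroups $A_5$ containing $\PSL_2(\F_3)$ are the stabilizers of $\rho_1$ and $\rho_2$. The involution $\sigma$ fixes $\rho_3,\dots,\rho_6$ and acts as an odd permutation, so it interchanges these two subgroups. We may thus assume that $\Gamma_{\rm ico}$ is the stabilizer of $\rho_1$.

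Let $\Omega\subset\HH^2$ be the set where $\rho_1(z)$ is not a cusp and $J(\rho_1(z),z)$ is not in the closure of the hyperelliptic locus. These are algebraic conditions, so $\Omega/\Gamma_{\rm ico}$ is Zariski open. If $J(r,z)$ comes from a cubic, then $r$ is a simple root, so $r=\rho_i(z)$ for a unique $i$. By \eqref{quot} and Theorem \ref{relation}, taking the tangent cone gives a holomorphic bijection $\Omega/\Gamma_{\rm ico}\to\mathcal M$. It is an isomorphism, since both surfaces are normal.
\end{proof}

\subsection{Remark}
Over the diagonal, $\SL_2(\Z)$ permutes the four simple roots as it permutes $\PP^1(\F_3)$. This agrees with the formula
$$
j=\frac{2^{14}\cdot5^2(3a-4)^3}{(a+32)^3(27a+64)}
$$
found in \cite{GY} for the elliptic factors of $B$ when their parameter $b$ equals $8$. That map has degree four and the ramification of $X_0(3)\to X(1)$.

\subsection{A Shimura curve}
The curve $E_{u,v}$ has $j$-invariant zero if and only if
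\begin{equation}\label{jzero}
(u^2v^2+4u+4v)^2=24uv .
\end{equation}
Put $t_0=(5+\sqrt{-3})/2$.

\begin{prop}\label{shim}
We have $S(t_0,t,-2/t)=0$ for all $t\in\HH$. If $X_{u,v}$ is smooth and satisfies \eqref{jzero}, then $J(X_{u,v})\cong J(t_0,t,-2/t)$ for some $t$, and $\mathrm{End}(B)$ contains a maximal order of the quaternion algebra of discriminant ten.
\end{prop}

\begin{proof}
If $\tau_1\tau_2=-2$, then $(y_1,y_2)\mapsto(\tau_1y_2,\tau_2y_1)$ is an endomorphism $\psi$ of $B(z)$. It satisfies $\psi^2=-2$ and $\psi\nu=\nu'\psi$ for $\nu\in\cO$. The algebra $(5,-2)_\Q$ is ramified at $2$ and $5$. The order $\cO+\cO\psi$ has reduced discriminant ten, so it is maximal. Its group of elements of norm one is isomorphic to
$$
\Gamma^{10}=\left\{\begin{pmatrix}a&-2c'\\c&a'\end{pmatrix}:\ aa'+2cc'=1\right\}\subset\Gamma ,
$$
which preserves the curve $\tau_1\tau_2=-2$. The Shimura curve $\HH/\Gamma^{10}$ is compact of genus zero (see \cite{El}).

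Modulo $\sqrt5$, the group $\Gamma^{10}$ maps into the cyclic group of order six defined by $a^2+2c^2=1$. This group is generated by $-1$ and the matrix $\gamma_0=\left(\begin{smallmatrix}2&-7\\1&-3\end{smallmatrix}\right)$, which has order three and fixes $t_0$. By equivariance, the linear form $p(r(t_0))$ is an eigenvector of $\gamma_0$. By \eqref{ident} it is not isotropic for the invariant dual quadratic form $p_0^2+p_1p_2$. So its eigenvalue, a cube root of unity, is $1$. It follows that
$$
t^{-1}\,p(r(t_0))\cdot\theta(t,-2/t)
$$
is a modular form of weight two for $\Gamma^{10}$. As the genus is zero, it vanishes.

So $\theta$ maps the curve $\tau_1\tau_2=-2$ into $\ell_{r(t_0)}$. This map is non-constant and factors through a compact curve, hence it is surjective. If $j(E)=0$, we can take $\tau_0=t_0$. The proposition now follows from Theorem \ref{relation} and \eqref{hirz}.
\end{proof}

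\subsection{Modular curves}
We next consider the curves along which $B$ is isogenous to $E^2$.

\begin{lemma}\label{modular}
Consider the curves $\{(t,Mt,M't):t\in\HH\}$, where $M\in\mathrm{GL}_2(\Q(\sqrt5))$ has totally positive determinant. Up to $\SL_2(\Lambda)$ and $\sigma$, the function $S$ vanishes on at most one of them besides the diagonal $\{(t,t,t)\}$.
\end{lemma}

\begin{proof}
Take such a curve on which $S=0$, and choose $t_*\in\PP^1(\Q)$. Since $\Gamma$ has only one cusp, we may assume $Mt_*=\infty$. Then $\theta\to(1:0:0)$ as $t\to t_*$, so $r(t)$ tends to $0$ or $\infty$ by \eqref{sextic}. These two cusps are interchanged by $\mathrm{diag}(\phi,\phi^{-1})$. After also applying an element of $\Gamma_\Z(5)$, we may thus assume $t_*=\infty$. Now $Mt=\beta t+\beta_0$ with $\beta$ totally positive. The norm $\beta\beta'$ depends only on the curve and on $t_*$.

Put $\eps=\phi^{-2}$, so $\eps^2=3\eps-1$ and $\eps\equiv-1$ modulo $\sqrt5$. Put
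$$
W=e(\tau_0/5),\qquad U=[1],\qquad V=[\eps].
$$
These are coordinates on the torus $\C^3/(5\Z\times\sqrt5\cO)$, and \eqref{S} becomes
\begin{equation}\label{series}
\theta_2-3W\theta_1+5W^3\theta_0-7W^6\theta_1+\cdots=0 .
\end{equation}
On our curve each monomial is $e(ot/5)$ times a constant of absolute value one. We call $o$ its order. The terms of any given order in \eqref{series} must cancel.

Let $o_k=\mathrm{Tr}(\beta\eps^k)>0$ be the order of $[\eps^k]$, so $o_{k-1}+o_{k+1}=3o_k$. The element $\mathrm{diag}(-\eps,-\eps^{-1})\in\Gamma(\sqrt5)$ shifts $k$ by two, and $\sigma$ changes its sign. So we may assume $o_1\le o_{-1}$ and $o_0\le o_2$, that is,
$$
\tfrac23o_1\le o_0\le\tfrac32o_1 .
$$
Then $o_k$ is strictly decreasing for $k\le0$ and strictly increasing for $k\ge1$.

If $[\nu]$ occurs in $\theta_j$, then $\nu\equiv j^2$ modulo $\sqrt5$. The monomial $[\eps^k]$ occurs with coefficient $5$, in $\theta_1$ for even $k$ and in $\theta_2$ for odd $k$. Every totally positive $\nu\in\cO$ can be written as $a\eps^k+b\eps^{k+1}$ with integers $a,b\ge0$, and then $\nu\equiv\pm(a-b)$. So $a+b\ge2$ for the non-constant terms of $\theta_0$, and $a+b\ge3$ for the terms of $\theta_1$ and $\theta_2$ in which $\nu$ is not a unit.

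\emph{Case 1: $o_0>\frac23o_1$.} Then all $o_k$ exceed $\frac23o_1$, and $o_{-1}>o_1$. We find
\begin{align*}
\theta_0&=1+(\text{terms of order}>\tfrac43o_1),\\
\theta_1&=5U+5U^{-1}V^3+(\text{terms of order}>o_0),\\
\theta_2&=5V+5U^3V^{-1}+(\text{terms of order}>2o_1).
\end{align*}
As $1+o_0>\min(3,o_1)$, only $5V$ and $5W^3$ can have the least order in \eqref{series}. So they cancel, $o_1=3$, and $2<o_0\le\frac92$. The term $-15WU$ has order $1+o_0$, which is less than $6$ and less than $o_{-1}=3o_0-3$. So it can only cancel against $-15WU^{-1}V^3$. Hence
\begin{equation}\label{Z1}
V=-W^3,\qquad U^2=W^9 .
\end{equation}

\emph{Case 2: $o_0=\frac23o_1$.} Then $\beta\in\Q$, and $C=[\sqrt5]=U^3V^{-2}$ is constant. The $\nu$ that occur in $\theta_2$ have trace $\equiv3$ modulo $5$. Those of trace at most $8$ are $\eps^{\pm1}$, $4$ and $4\pm\sqrt5$. Thus
$$
\theta_2=5(1+C)V+(5+10C+10C^{-1})U^4+\cdots,\qquad\theta_1=5U+\cdots .
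$$
The orders of $V$, $WU$, $W^3$ are $3\beta$, $1+2\beta$, $3$. If $\beta>1$, nothing cancels $5W^3$. If $\beta=1$, then $V+CV+W^3=3WU$. These four monomials have the same absolute value, so they are equal. Then $U=W^2$ and $V=W^3$, and the curve is equivalent to the diagonal. If $\beta<1$, then $C=-1$, and $-15U^4$ must cancel $-15WU$. Hence $\beta=\frac16$ and
\begin{equation}\label{Z2}
W=V^2=-U^3 .
\end{equation}

Each of \eqref{Z1} and \eqref{Z2} defines an irreducible curve in the torus. So each determines our curve up to a translation in $\SL_2(\Lambda)$. The curve \eqref{Z2} is represented by $Mt=(t-4+3\phi)/6$. Suppose that $S$ vanishes on it, and take $t_*=4$, so $Mt_*=\phi/2$. Up to translations and units, the standard coordinates at these two cusps are
$$
-\frac1{t-4}\qquad\text{and}\qquad-\frac1{2(2Mt-\phi)}=-\frac{3}{2(t-4)} .
$$
So $\beta\beta'=\frac94$ at $t_*=4$, and we are in Case 1 there. Thus every curve in question that is not equivalent to the diagonal is equivalent to \eqref{Z1}.
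\end{proof}

\subsection{Special subvarieties}
Let $\mathcal N\subset\mathcal A_5$ be the locus of the $J(X)$, where $X$ is a smooth cubic threefold with an automorphism of order five. A subvariety is generically contained in $\mathcal N$ if it meets $\mathcal N$ and lies in its closure. We refer to \cite{MO} for special subvarieties.

The cubics invariant under the five-dimensional irreducible representation of $A_5$ give a special curve generically contained in $\mathcal N$ \cite{Ha}. This representation is defined over $\Q$, so $J(X)$ is isogenous to $E^5$ along this curve, and $E$ is not constant.

\begin{theorem}\label{special}
Exactly two special subvarieties of $\mathcal A_5$ of positive dimension are generically contained in $\mathcal N$. They are the curve of $A_5$-invariant cubics and the compact Shimura curve of Proposition \ref{shim}. Outside these two curves, $\mathcal N$ has only finitely many CM points.
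\end{theorem}

\begin{proof}
Both curves are special and generically contained in $\mathcal N$. Any such subvariety is the image of an orbit in $\HH^3$, on which $S=0$, of the real points of a connected semisimple $\Q$-subgroup of $\mathrm{PGL}_2\times\mathrm{Res}_{\Q(\sqrt5)/\Q}\mathrm{PGL}_2$. By \eqref{sextic}, $S$ does not vanish on any $\HH\times\{z\}$ or $\{\tau_0\}\times\HH^2$. So the subgroup contains neither factor. It therefore has dimension three and projects non-trivially to the second factor.

If it also projects non-trivially to the first factor, the orbit is one of the curves of Lemma \ref{modular}. The diagonal gives decomposable abelian varieties. So only one curve remains, and it is the curve of $A_5$-invariant cubics.

Otherwise $\tau_0$ is constant on the orbit and $\tau_2$ is a M\"obius function of $\tau_1$. Along the orbit, $\partial S/\partial\tau_1$ and $\partial S/\partial\tau_2$ then have the same zeros. The orbit covers an open subset of the line $\ell_{r(\tau_0)}$, and its image in $\mathcal A_5$ is closed. So this image contains $J(X)$ for every $X$ with $E\cong E(\tau_0)$. By \eqref{heat}, $uv=0$ implies $u=v=0$ for all these $X$.

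Write $E$ as $y^2=f(x)$ and choose $P=(\xi,\eta)$ with $\dot f(\xi)=0$. Then $2P\ne0$, and $uv=0$ by \eqref{tate}. Hence $E\cong E_{0,0}$, which has $j=0$. So the subvariety is the curve of Proposition \ref{shim}.

The last assertion follows from the Andr\'e--Oort theorem for $\mathcal A_g$ \cite{T}, which states that the Zariski closure of a set of CM points is a finite union of special subvarieties.
\end{proof}

\subsection{Remark}
The positive dimensional special subvarieties found in \cite{Ha} lie in the locus of cyclic cubic threefolds or in a surface of $A_4$-invariant cubics. The Shimura curve lies in neither. At a very general point of it, $\mathrm{End}(B)\otimes\Q$ is a quaternion division algebra. So $J(X)$ has no isogeny factor that is the cube of an elliptic curve, whereas the three-dimensional representation of $A_4$ would give one. Moreover, $\mathrm{End}(B^2)\otimes\mathbb R=M_4(\mathbb R)$, so the eigenvalues of any automorphism on the tangent space of $B^2$ are stable under complex conjugation, with multiplicities. This excludes the covering automorphism of a cyclic cubic, which has a non-real eigenvalue of multiplicity four on the tangent space of $J(X)$.

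\end{document}
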